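\documentclass[10pt,a4paper,english]{article}
\usepackage{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{main}{Main Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\pre}[2]{{}^{#1}#2}
\newcommand{\res}{\upharpoonright}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\ot}{ot}

\title{The Glimm--Effros dichotomy at singular cardinals of countable cofinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Harrington, Kechris and Louveau proved that eventual equality is the least non-smooth Borel equivalence relation. We study this statement at a cardinal $\kappa$ that is the supremum of $\omega$ measurable cardinals, for example one that witnesses I0. We prove that it holds for hypersmooth relations, and that it fails in general as soon as there is a non-meager P-filter on $\omega$, in particular if $2^{\aleph_0}<\aleph_\omega$. Under $\CH$ the failure cannot be repaired: every basis for the non-smooth relations has at least $2^{\aleph_1}$ elements, and some non-smooth relations have no minimal non-smooth relation below them. The same results hold for arbitrary relations and reductions in a Solovay-like model at $\kappa$.
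\end{abstract}

When can a class of objects be classified by concrete invariants? For Borel equivalence relations on Polish spaces there is a complete answer, the Glimm--Effros dichotomy of Harrington, Kechris and Louveau \cite{HKL}. Either the relation is smooth, i.e., reducible to equality, or $E_0$, eventual equality, is reducible to it. Kanovei \cite{Kanovei} extended this to all definable relations in Solovay's model, allowing transfinite binary sequences as invariants.

At regular uncountable cardinals the dichotomy often fails \cite{Kulikov}. At singular cardinals of countable cofinality there were reasons to expect better. Much of the classical theory of Borel and analytic sets survives there \cite{DMR}, and I0 gives the perfect set property for all sets in $L(V_{\kappa+1})$ \cite{Cramer}. Dimonte \cite{Dimonte}, building on Kafkoulis \cite{Kafkoulis}, obtained that property in a Solovay-like model, and Baire and Ramsey properties followed in related models \cite{DPT,PT}. Dimonte and Shi \cite{DS} began the study of Silver's dichotomy in this context. As far as we know, the Glimm--Effros dichotomy has been neither proved nor refuted there. Does it follow from large cardinals? Does it hold in the Solovay-like model?

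The answer to both questions is negative, and the reason lies in the combinatorics of $\omega$. Let $\kappa$ be the supremum of measurable cardinals $\kappa_0<\kappa_1<\cdots$. For a filter $F$ on $\omega$ let $E_F$ be equality modulo $F$ on $\prod_n\kappa_n$, and let $E_0$ be the case of the cofinite filter. Since $2^{\aleph_0}<\kappa$, every $E_F$ is $\kappa$-Borel. We write $\leq$ for reducibility.

\begin{main}
The following hold for $\kappa$-Borel relations and reductions, and also for arbitrary relations and reductions in the Solovay-like model $N$ of Section~\ref{sec:prel}.
\begin{enumerate}
\item No $E_F$ is smooth, and $E_0\nleq E_F$ iff $F$ is a non-meager P-filter.
\item If $E$ is hypersmooth, then either $E$ is smooth or $E_0\leq E$.
\item Let $\U$ be a Ramsey ultrafilter and let $E\leq E_\U$ be non-smooth. Then some $E_\V$, with $\V$ isomorphic to $\U$, is strictly below $E$. Moreover $E\nleq E_{\U'}$ for every Ramsey ultrafilter $\U'$ not isomorphic to $\U$.
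\end{enumerate}
\end{main}

Item (1) refutes the dichotomy whenever there is a non-meager P-filter. Item (3) shows that under $\CH$ no short list of obstructions can take the place of $E_0$.

The method comes from \cite[Theorem 4.5]{Dimonte}. Genericity for supercompact Prikry forcing is secured by following countably many measure-one sets. So one can grow a tree of conditions, with more and more splitting, all of whose branches are generic, and a generic that exists in an outer model can be replaced by one in the inner model by absoluteness of well-foundedness. We use the second observation to put reductions in a canonical form. For the first, we replace single conditions by arrays of conditions realized within one equivalence class. This is the role played by finite configurations in \cite{HKL}, but our arrays are infinite, and we control them through their ultraproducts.

We do not obtain an outright refutation in $\ZFC$. Non-meager P-filters exist if the dominating number is below $\aleph_\omega$ \cite{JMPS}, and to our knowledge no model without them is known. By (1), a model of the dichotomy at $\kappa$ would be one. We also leave open whether every non-smooth $\kappa$-Borel relation lies above some $E_F$.

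\section{Preliminaries and notation}\label{sec:prel}

\textbf{Boxes.} We fix normal measures $\mu_n$ on $\kappa_n$, and let $C=\prod_n\kappa_n$ with the product of the discrete topologies. It is homeomorphic to $\pre{\omega}{\kappa}$ and to $\pre{\kappa}{2}$. A set is \emph{small} if it has size less than $\kappa$.

A \emph{box} is a set $\prod_nA_n$ with $A_n\in\mu_n$, and a \emph{$k$-box} is such a product over $n<k$. A countable intersection of boxes is a box. By induction on $k$, a function from a $k$-box to a set of size less than $\kappa_0$ is constant on a smaller $k$-box. So the $k$-boxes generate a $\kappa_0$-complete ultrafilter $\mu^k$.

\textbf{Filters.} All filters on $\omega$ are proper and contain the cofinite sets. A set is \emph{$F$-positive} if its complement is not in $F$. We call $F$ a \emph{P-filter} if every countable subfamily has a pseudo-intersection in $F$. By Talagrand's theorem \cite{Talagrand}, $F$ is meager iff there is a partition of $\omega$ into finite intervals such that each member of $F$ meets almost all of them.

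We use the following facts, for which see \cite{CN}. If $\U$ is Ramsey, then every function on $\omega$ is constant or injective on a set in $\U$, and
\begin{equation}\label{eq:diag}
\forall\langle D_n:n\in\omega\rangle\in\pre{\omega}{\U}\ \ \exists R\in\U\ \ \forall n,n'\in R\ (n<n'\rightarrow n'\in D_n).
\end{equation}
If $\varphi:\omega\to\omega$ maps an ultrafilter to itself, then $\varphi$ is the identity on a set in that ultrafilter. Under $\CH$ there are $2^{\aleph_1}$ pairwise non-isomorphic Ramsey ultrafilters.

\textbf{Borel and analytic sets.} From now on ``Borel'' means $\kappa$-Borel, i.e., generated from the open sets by complements and unions of size $\kappa$. A set is \emph{analytic} if it is the projection of the set of branches of a tree of height $\omega$ with small levels. Borel sets are analytic, and analytic sets are closed under projections and under unions and intersections of size $\kappa$ \cite{DMR}.

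\textbf{The Solovay-like model.} Here $\kappa$ is $\theta$-supercompact in $V$, with $\theta>\kappa$ inaccessible, and $G$ is generic for the supercompact Prikry forcing on $\mathcal P_\kappa(\theta)$. The letters $\alpha\leq\beta$ denote regular cardinals of $V$ between $\kappa$ and $\theta$. We write $\mathbb P_\beta$ for the forcing with the projected measure $U_\beta$, and $G\downarrow\beta$ for the projected generic. Its conditions are pairs of a stem and a measure-one set.

We identify a generic with its Prikry sequence $h$, and write $\mathcal F_h$ for the filter. Let
\[
H^G=\bigcup_{\beta<\theta}\mathcal P(\kappa)\cap V[G\downarrow\beta].
\]
Given $g=G\downarrow\alpha$, let $Y_\beta$ be the set of all $h\in L(H^G)$ that are $\mathbb P_\beta$-generic over $V$ and satisfy $h\downarrow\alpha=g$. These are the generics in $L(H^G)$ for the quotient $\mathbb Q_{\alpha\beta}(g)$. For $p\in\mathbb P_\beta$ let $[p]=\{h\in Y_\beta:p\in\mathcal F_h\}$.

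\begin{teo}[{\cite{Kafkoulis}; see \cite[Sections 2--4]{Dimonte}}]\label{thm:kaf}
\leavevmode
\begin{enumerate}
\item $V[G]$ has no new bounded subsets of $\kappa$. The model $L(H^G)$ satisfies $\DC_\kappa$, its subsets of $\kappa$ are the members of $H^G$, and it contains every element of $(V_\theta)^{V[G\downarrow\beta]}$. Each such element has size at most $\kappa$ there.
\item Every member of $(V_\theta)^V$ is the union of an $\omega$-sequence, lying in $L(H^G)$, of small sets from $V$.
\item There is in $L(H^G)$ a decreasing sequence $\langle A^*_m:m\in\omega\rangle$ of members of $U_\beta$ such that an $\omega$-sequence $h$ whose initial segments are stems is $\mathbb P_\beta$-generic over $V$ iff each $A^*_m$ contains a tail of $h$.
\item For $h\in Y_\beta$, the quotient of the full forcing by $h$ is weakly homogeneous, via automorphisms that fix a name for $H^G$. Moreover there is a generic $G^*$ with $G^*\downarrow\beta=h$ and $H^{G^*}=H^G$.
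\end{enumerate}
\end{teo}

Since $\kappa$ is a limit of measurable cardinals in $V$, we can take $\langle\kappa_n,\mu_n:n\in\omega\rangle$ in $V[G\downarrow\kappa]$. Fix in $V$ a set $Z\subseteq\theta$ that codes $(V_\theta)^V$ and a well-ordering of it, and let
\[
N=L(H^G,Z).
\]
Adding $Z$ to the model of \cite{Dimonte} lets us use conditions and names as parameters.

Given $g=G\downarrow\alpha$, a set is \emph{good} if it is definable in $N$ from $Z$, $H^G$, $g$ and ordinals. The good sets have a well-ordering definable from the same parameters, and they include the elements of $(V_\theta)^{V[g]}$. Every set in $N$ is good for all sufficiently large $\alpha$.

\begin{lem}\label{lem:good}
\leavevmode
\begin{enumerate}
\item A good set included in $V[g]$ belongs to $V[g]$. In particular $\mathcal P(\kappa)\cap N=H^G$.
\item If $B\subseteq Y_\beta$ is good and $h\in B$, then $[p]\subseteq B$ for some $p\in\mathcal F_h$.
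\end{enumerate}
\end{lem}
\begin{proof}
Let $h\in Y_\beta$ and $a\in V[h]\cap N$. By Theorem \ref{thm:kaf}(4), $N$ satisfies $\varphi(a,Z,H^G)$ iff, in $V[h]$, the trivial condition of the quotient forces it to do so. Taking $h=g$ gives (1). The forcing theorem for $\mathbb P_\beta$ gives (2).
\end{proof}

\textbf{The two settings.} In the \emph{Borel setting} we work in $\ZFC$, all equivalence relations and reductions are Borel, and \emph{smooth} means reducible to equality on $\mathcal P(\kappa)$. In the \emph{Solovay setting} we work in $N$, relations and reductions are arbitrary, and \emph{smooth} means reducible to equality on $\mathcal P(\eta)$ for some ordinal $\eta$. Unless we say otherwise, statements are meant in both settings, and equivalence relations are on $C$.

We call $E$ \emph{hypersmooth} if there is a sequence of functions $f_m:C\to C$, Borel in the Borel setting, such that $x\mathrel Ey$ iff $f_m(x)=f_m(y)$ for almost all $m$.

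\section{Diagonal Prikry forcing, canonical forms}

We start with a version of the canonical Ramsey theorem of Erd\H{o}s and Rado \cite{ER}.

\begin{lem}\label{lem:canon}
For every function $f$ on a $k$-box there are a smaller $k$-box $A$ and $S\subseteq k$ such that, for $s,s'\in A$, $f(s)=f(s')$ iff $s\res S=s'\res S$.
\end{lem}
\begin{proof}
We argue by induction, the case $k=0$ being trivial. Let $f$ be defined on a $(k+1)$-box, and put $f_s(\xi)=f(s\cat\xi)$. Color a pair $\xi<\xi'<\kappa_k$ by the pattern of equalities among all the values $f_s(\xi)$ and $f_s(\xi')$. There are fewer than $\kappa_k$ colors, so there is a homogeneous set $A_k\in\mu_k$.

On $A_k$ each $f_s$ is constant or injective, and any two of these functions are equal or have disjoint ranges. Shrink the first $k$ factors so that the $f_s$ are all constant or all injective. Apply the inductive hypothesis to $s\mapsto f_s\res A_k$, and add $k$ to $S$ in the injective case.
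\end{proof}

The diagonal Prikry forcing $\mathbb D$ consists of pairs $d=(s,A)$, where $s\in\prod_{n<\ell}\kappa_n$ for some $\ell$ and $A$ is a box. A point $t\in C$ \emph{passes through} $d$ if it extends $s$ and $t(n)\in A_n$ for all $n\geq\ell$.

We recall two standard facts (see \cite{Gitik}). For every dense open set there are a box $A$ and $\ell\in\omega$ such that $(t\res\ell,A)$ is in the set for all $t\in A$. And $t$ is generic over a model $M$ iff for each box $A\in M$ we have $t(n)\in A_n$ for almost all $n$.

Suppose that the boxes of $M$ are listed as $\langle A^\zeta:\zeta<\kappa\rangle$. Then the sets $\bigcap_{\zeta<\kappa_{n-1}}A^\zeta_n$, for $n>0$, are the factors of a box all of whose members are generic over $M$. Finite modifications of generics are generic, so every condition has a generic passing through it.

In the Solovay setting this applies to $M=V[g]$. The next proposition says that truth in $N$ about these generics is forced.

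\begin{prop}\label{prop:absorb}
In the Solovay setting, let $B\subseteq C$ be good and let $t\in B$ be $\mathbb D$-generic over $V[g]$. Then $t$ passes through a condition $d\in V[g]$ such that every generic $t'\in N$ passing through $d$ is in $B$.
\end{prop}
\begin{proof}
Choose $\beta$ and a $\mathbb P_\beta$-name $\sigma\in(V_\theta)^V$ with $t=\sigma_h$, where $h=G\downarrow\beta$. Let $\mathbb Q=\mathbb Q_{\alpha\beta}(g)$. By Lemma \ref{lem:good} there is $p\in\mathcal F_h\cap\mathbb Q$ that forces $\sigma$ to be $\mathbb D$-generic over $V[g]$, and such that $\sigma_{h'}\in B$ for all $h'\in[p]$.

In $V[g]$, consider the open set of those $d'\in\mathbb D$ for which $p$ forces that $\sigma$ does not pass through $d'$. The generic $t$ passes through none of them, so it passes through some $d$ that has no extension in this set. Thus $\sigma$ induces a complete homomorphism from the completion of $\mathbb D$ to that of $\mathbb Q$ below $p$, and it is injective below $d$.

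Let $t'\in N$ be a generic passing through $d$. Forcing over $V[G]$ with the corresponding quotient, we get a $\mathbb Q$-generic $h'$ over $V[g]$ with $p\in\mathcal F_{h'}$ and $\sigma_{h'}=t'$.

Now consider the tree of finite sequences $p\geq p_0\geq\dots\geq p_m$ in $\mathbb P_\beta$ such that, for each $j\leq m$:
\begin{itemize}
\item the stem of $p_j$ has length at least $j$ and projects to an initial segment of $g$;
\item the measure-one part of $p_j$ is included in $A^*_j$;
\item $p_j$ forces $\sigma\res j=t'\res j$.
\end{itemize}
This tree belongs to $L(H^G)$ and is well-orderable there. It has a branch inside $\mathcal F_{h'}$, so by absoluteness it has a branch in $L(H^G)$. By Theorem \ref{thm:kaf}(3), the union $h''$ of the stems along that branch is in $[p]$, and $\sigma_{h''}=t'$. Hence $t'\in B$.
\end{proof}

The following consequence is close to the Baire and Ramsey properties established in \cite{DPT,PT} for a different model.

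\begin{teo}\label{thm:regular}
Let $f$ be a function on $C$, Borel in the Borel setting.
\begin{enumerate}
\item If $f:C\to C$, then there are a box $A$ and sets $S_n\subseteq n+1$ such that for all $t,t'\in A$ and all $n$,
\[
f(t)(n)=f(t')(n)\quad\text{iff}\quad t\res S_n=t'\res S_n.
\]
\item If $f:C\to\mathcal P(\eta)$ is constant on $E_0$-classes, where $\eta=\kappa$ in the Borel setting, then $f$ is constant on a box.
\end{enumerate}
\end{teo}
\begin{proof}
In the Borel setting, take a sufficiently elementary submodel of size $\kappa$ that includes $V_\kappa$ and contains the measures and a code for $f$. Let $M$ be its transitive collapse. Borel codes are evaluated correctly in $M[t]$, so the values $f(t)(n)$ and the statements $\zeta\in f(t)$, for generic $t$, are decided by conditions through which $t$ passes. In the Solovay setting let $M=V[g]$, with $f$ good. The same conclusion holds by Proposition \ref{prop:absorb}, and the set of conditions that decide a given value is in $M$ by Lemma \ref{lem:good}(1).

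(1) For each $n$, the conditions deciding $f(t)(n)$ form a dense open set in $M$. So there is a box on whose generic members $f(t)(n)$ depends only on finitely many coordinates. Intersect these boxes with a box of generics, and apply Lemma \ref{lem:canon} for each $n$. If $k\in S_n$, then $t\mapsto f(t)(n)$ takes $\kappa_k$ values below $\kappa_n$, so $k\leq n$.

(2) Suppose that $\zeta\in f(t)$ for a generic $t$, as decided by $d$. Every generic $t'$ has a finite modification passing through $d$, so $\zeta\in f(t')$. Hence $f$ is constant on the generics.
\end{proof}

\section{Equality modulo a filter}

Each $E_F$ is a union of at most $2^{\aleph_0}$ closed sets, so it is Borel. For any $R\subseteq\omega$, every box contains two points that agree exactly on $R$. So Theorem \ref{thm:regular} has the following consequence.

\begin{cor}\label{cor:image}
No $E_F$ is smooth. If $E_{F'}\leq E_F$, then there are sets $S_n\subseteq n+1$ such that for all $R\subseteq\omega$,
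\[
R\in F'\quad\text{iff}\quad\{n:S_n\subseteq R\}\in F.
\]
\end{cor}

\begin{teo}\label{thm:pfilter}
$E_0\nleq E_F$ iff $F$ is a non-meager P-filter.
\end{teo}
\begin{proof}
Suppose that $F$ is meager, as witnessed by the consecutive intervals $J_k$. Let $f(t)(n)=t(k)$ for $n\in J_k$. If $t$ and $t'$ differ finitely often, so do $f(t)$ and $f(t')$. Otherwise the set where $f(t)$ and $f(t')$ agree misses infinitely many $J_k$, and is not in $F$. So $E_0\leq E_F$.

Suppose that $F$ is not a P-filter. Take a decreasing sequence of sets $R_m\in F$ without a pseudo-intersection in $F$, with $R_0=\omega$ and $R_m\cap m=\emptyset$. Let $m(n)$ be the largest $m$ with $n\in R_m$, and let $f(t)(n)<\kappa_n$ code $t\res[m(n),n]$. Given $t,t'$, let $Q$ be the set where $f(t)$ and $f(t')$ agree. If $t$ and $t'$ agree from $k$ on, then $Q\supseteq R_k$. If $t(k)\neq t'(k)$, then $Q\setminus k\subseteq R_k$. So if they differ infinitely often, $Q$ is a pseudo-intersection and $Q\notin F$. Again $E_0\leq E_F$.

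Finally let $F$ be a non-meager P-filter, and suppose that $E_0\leq E_F$. Take the sets $S_n$ from Corollary \ref{cor:image}. For each $k$ we have $\{n:k\notin S_n\}\in F$. So there is $R\in F$ such that each $k$ belongs to $S_n$ for only finitely many $n\in R$.

Choose recursively an increasing sequence $\langle k_i:i\in\omega\rangle$ and a partition of $\omega$ into consecutive intervals $J_i$ with
\[
\{n\in R:k_i\in S_n\}\subseteq J_i.
\]
To do so, take $k_i\geq\min J_i$, and then make $J_i$ long enough. Since $F$ is not meager, some $R'\in F$ misses infinitely many $J_i$. The set $T=\{k_i:R'\cap J_i=\emptyset\}$ is infinite, and $S_n\subseteq\omega\setminus T$ for all $n\in R\cap R'$. By Corollary \ref{cor:image}, $\omega\setminus T$ is cofinite, a contradiction.
\end{proof}

\begin{lem}\label{lem:ultra}
Let $\U$ and $\V$ be ultrafilters on $\omega$. Then $E_\V\leq E_\U$ iff $\V=\varphi(\U)$ for some $\varphi$ with $\varphi(n)\leq n$ for all $n$.
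\end{lem}
\begin{proof}
Given $\varphi$, the map $t\mapsto t\circ\varphi$ is a reduction. Conversely, take the sets $S_n$ from Corollary \ref{cor:image}. As $\emptyset\notin\V$, they are nonempty for $\U$-almost all $n$. Let $\varphi(n)=\max S_n$, or $0$ if $S_n$ is empty. Then $R\in\V$ implies $\varphi^{-1}(R)\in\U$, so $\varphi(\U)=\V$.
\end{proof}

\section{Separated sets}

To exclude other obstructions, we must analyze an arbitrary relation below $E_F$. Fix $F$, and in the Solovay setting fix $g$. ``Equivalent'' and ``invariant'' refer to $E_F$.

\begin{defin}
In the Borel setting, $X\subseteq C$ is \emph{separated} if there is a family of at most $\kappa$ invariant Borel sets such that any two inequivalent points of $X$ are distinguished by one of them. In the Solovay setting, we use the family of all invariant good sets instead.
\end{defin}

If $f$ reduces $E$ to $E_F$ and the range of $f$ is separated, then $E$ is smooth: send $x$ to the set of indices of the members of the family that contain $f(x)$.

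The next two lemmas adapt classical separation arguments (see \cite{Kechris,HKL}).

\begin{lem}\label{lem:novikov}
In the Borel setting, let $\langle X_\xi:\xi<\nu\rangle$, with $\nu<\kappa$, be invariant analytic sets with empty intersection. Then there are invariant Borel sets $X^*_\xi\supseteq X_\xi$ with empty intersection.
\end{lem}
\begin{proof}
We first ignore invariance. Let $X_\xi$ be the projection of the tree $T_\xi$. Let $T$ be the tree of all $(s,\langle u_\xi:\xi<\nu\rangle)$ with $(s,u_\xi)\in T_\xi$ for every $\xi$. It has small levels and no branch, so it has a rank $\rho<\kappa^+$.

Let $B_\xi$ be the set of $z$ such that the section $T_\xi(z)$ is ill-founded or has rank greater than $\rho$. Then $X_\xi\subseteq B_\xi$, and $B_\xi$ is Borel, by induction on ranks. Another induction shows that if every $u_\xi$ has rank at least $\gamma$ in $T_\xi(z)$, then the corresponding node of $T$ has rank at least $\gamma$. So $\bigcap_\xi B_\xi=\emptyset$.

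In particular, disjoint analytic sets can be separated by Borel sets. Put $B_\xi^0=B_\xi$, and let $B^{i+1}_\xi\supseteq X_\xi$ be a Borel set disjoint from the saturation of $C\setminus B^i_\xi$. Then $X^*_\xi=\bigcap_iB^i_\xi$ is invariant.
\end{proof}

\begin{lem}\label{lem:union}
In the Borel setting, a union of at most $\kappa$ invariant analytic separated sets is included in an invariant Borel separated set. In the Solovay setting, the union of all invariant good separated sets is good and separated.
\end{lem}
\begin{proof}
A union of invariant separated sets $P_i$ is separated by the $P_i$ themselves together with their families. This proves the second statement. For the first, it remains to enlarge one invariant analytic separated set $X$ to a Borel one.

Write $z\approx z'$ if the family for $X$ does not distinguish $z$ from $z'$. For an analytic set $W$, let $W^\dagger$ be the set of $z$ such that $z\approx z'$ for some $z'\in W$ inequivalent to $z$. It is invariant and analytic. As $X\cap X^\dagger=\emptyset$, Lemma \ref{lem:novikov} gives an invariant Borel $P_0\supseteq X$ disjoint from $X^\dagger$. Then $X\cap P_0^\dagger=\emptyset$, so there is an invariant Borel $P$ with $X\subseteq P\subseteq P_0\setminus P_0^\dagger$. The same family separates $P$.
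\end{proof}

The following criterion has no classical counterpart. It uses the fact that a reduced power of a small set is small.

\begin{lem}\label{lem:few}
Let $X\subseteq C$ be invariant, and let $\Gamma\subseteq X\times\prod_n\nu_n$, with all $\nu_n<\kappa$, be analytic (respectively, good). Suppose that:
\begin{enumerate}
\item the sections $\Gamma_z$, for $z\in X$, are nonempty and depend only on the class of $z$;
\item if $w\in\Gamma_z$ and $w'\in\Gamma_{z'}$, then $z\mathrel{E_F}z'$ iff $\{n:w(n)=w'(n)\}\in F$;
\item there are $R\in F$ and an infinite cardinal $\nu<\kappa$ such that $|\{w(n):w\in\Gamma_z\}|<\nu$ for all $z\in X$ and $n\in R$.
\end{enumerate}
Then $X$ is separated.
\end{lem}
\begin{proof}
For $n\in R$ and $\xi<\nu_n$, let $X_{n,\xi}$ be the set of $z\in X$ such that $w(n)=\xi$ for some $w\in\Gamma_z$. For fixed $n$, any $\nu$ of these sets have empty intersection.

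In the Solovay setting put $X^*_{n,\xi}=X_{n,\xi}$. In the Borel setting, apply Lemma \ref{lem:novikov} to each subset of $\nu_n$ of size $\nu$, and intersect the resulting supersets of $X_{n,\xi}$. In both cases we have invariant Borel (good) sets $X^*_{n,\xi}\supseteq X_{n,\xi}$ such that $T_n(z)=\{\xi:z\in X^*_{n,\xi}\}$ always has size less than $\nu$.

For $w\in\Gamma_z$, consider the function $n\mapsto\ot(T_n(z)\cap w(n))$ in $\pre{R}{\nu}$. By (2), its class $c(z)$ modulo $F$ depends only on the class of $z$. The sets $X_c=\{z\in X:c(z)=c\}$ are invariant, analytic (good) and pairwise disjoint, and there are fewer than $\kappa$ of them. In the Borel setting, separate each of them from the union of the others by an invariant Borel set.

Suppose that none of these sets, and no $X^*_{n,\xi}$, distinguishes $z,z'\in X$. Then $T_n(z)=T_n(z')$ for all $n\in R$, and $c(z)=c(z')$. Let $w\in\Gamma_z$ and $w'\in\Gamma_{z'}$. For $F$-almost all $n$, the ordinals $w(n)$ and $w'(n)$ occupy the same position in $T_n(z)$, so they are equal. By (2), $z\mathrel{E_F}z'$.
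\end{proof}

\section{The main construction}

In this section $f$ is a reduction of a non-smooth relation $E$ to $E_F$. In the Solovay setting $g$ is chosen so that $f$ is good. We first isolate the properties of Prikry conditions that we need.

\begin{defin}
A \emph{presentation} consists of a set $Y$, a map $\pi:Y\to C$, and families $\B_0\supseteq\B_1\supseteq\cdots$ of nonempty subsets of $Y$, together with a decomposition $\B_0=\bigcup_{j\in\omega}\mathcal E_j$ into small sets. Writing $v=f\circ\pi$, we require that:
\begin{itemize}
\item[(P1)] $\pi(y)\res m$ and $v(y)\res m$ are constant on each member of $\B_m$;
\item[(P2)] $\B_0$ covers $Y$, and if $y\in B\in\B_0$ and $m\in\omega$, then $y\in B'\subseteq B$ for some $B'\in\B_m$;
\item[(P3)] every decreasing sequence of sets $B_m\in\B_m$ has nonempty intersection.
\end{itemize}
\end{defin}

In the Borel setting we use one presentation. Let $Y\subseteq C^3$ be a closed set whose projection to the first two coordinates is the graph of $f$, and let $\pi$ be the first coordinate. Let $\B_m$ consist of the nonempty traces on $Y$ of basic open sets of length at least $m$, and let $\mathcal E_j$ consist of those of length $j$.

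In the Solovay setting we use one presentation for each $\beta$ and each $\mathbb P_\beta$-name $\tau\in(V_\theta)^V$. Let $Y=Y_\beta$, and let $\pi(h)=\tau_h$ if this is in $C$, and the zero sequence otherwise. Let $\B_m$ consist of the nonempty sets $[p]$ that satisfy (P1), where $p$ has a stem of length at least $m$ and a measure-one part included in $A^*_m$. Theorem \ref{thm:kaf}(2), applied to $\mathbb P_\beta$, gives the sets $\mathcal E_j$.

Property (P2) follows from Lemma \ref{lem:good}(2). For (P3), the stems cohere, and their union $h$ projects to $g$. The entries of $h$ beyond the $m$-th stem lie in the $m$-th measure-one part. So $h$ is generic by Theorem \ref{thm:kaf}(3), and lies in every $B_m$. This presentation is coded by a subset of $\kappa$, so it belongs to $L(H^G)$, where we may use $\DC_\kappa$.

\begin{defin}
A \emph{scheme of level $k$} is a triple
\[
q=(A,\langle B_s:s\in A\rangle,\langle R_{s,s'}:s,s'\in A\rangle),
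\]
where $A$ is a $k$-box, all $B_s$ are in $\B_k\cap\mathcal E_j$ for a single $j$, and $R_{s,s'}\in F$.

A \emph{realization} of $q$ is a sequence $\vec y\in\prod_{s\in A}B_s$ such that $v(y_s)$ and $v(y_{s'})$ agree on $R_{s,s'}$ for all $s,s'\in A$. The points $v(y_s)$ then lie in one $E_F$-class, the \emph{class of $\vec y$}. Let $X_q$ be the union of the classes of all realizations. We say that $q$ is \emph{large} if $X_q$ is not separated.
\end{defin}

A presentation has at most $\kappa$ schemes. In the Borel setting $X_q$ is analytic, because a realization is determined by the sequence of the small objects $\langle y_s\res m:s\in A\rangle$, and these sequences are the branches of a tree.

In the Solovay setting $X_q$ is good. Indeed, $B_s=[p_s]$ where the $p_s$ lie in one small set from $V$, and so $\langle p_s:s\in A\rangle\in V$ by Theorem \ref{thm:kaf}(1).

The range of $f$ is covered by the sets $X_q$ with $q$ of level $0$. In the Solovay setting this is because every point of $C$ is $\tau_{G\downarrow\beta}$ for some $\beta$ and $\tau$. Since $E$ is not smooth, Lemma \ref{lem:union} gives a presentation with a large scheme $q_0$ of level $0$. We fix both.

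\begin{defin}
Let $q$ have level $k$. A scheme $q'=(A',\vec B',\vec R')$ of level $k+1$ \emph{extends $q$ at $n$} if $A'\subseteq A\times\kappa_k$ and, for all relevant indices:
\begin{itemize}
\item[(E1)] $B'_{s\cat\xi}\subseteq B_s$ and $B'_{s\cat\xi}\in\B_{n+1}$;
\item[(E2)] $R'_{s\cat\xi,\,s'\cat\xi}\supseteq R_{s,s'}$;
\item[(E3)] if $\xi\neq\xi'$, then $v(y)(n)$ takes different values on $B'_{s\cat\xi}$ and $B'_{s'\cat\xi'}$.
\end{itemize}
Let $D(q)$ be the set of $n$ such that some large scheme extends $q$ at $n$.
\end{defin}

An extension must split at the same coordinate $n$ above infinitely many nodes $s$ at once. The idea is to merge all the nodes into one point by taking an ultraproduct.

\begin{prop}\label{prop:positive}
If $q$ is large, then $D(q)$ is $F$-positive.
\end{prop}
\begin{proof}
Let $q$ have level $k$. For a realization $\vec y$, let $w_{\vec y}(n)$ be the ordinal represented by $s\mapsto v(y_s)(n)$ in the ultrapower by $\mu^k$. It is below some $\nu_n<\kappa$ that does not depend on $\vec y$.

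Let $\vec y$ and $\vec y\,'$ be two realizations. Since $2^{\aleph_0}<\kappa_0$, the set where $v(y_s)$ and $v(y'_s)$ agree is the same for $\mu^k$-almost all $s$, and it is the set where $w_{\vec y}$ and $w_{\vec y\,'}$ agree. So $\vec y$ and $\vec y\,'$ have the same class iff $w_{\vec y}$ and $w_{\vec y\,'}$ agree on a set in $F$.

We claim that if the realizations of class $a$ give at least $\kappa_k$ values $w_{\vec y}(n)$, then $a\subseteq X_{q'}$ for some $q'$ that extends $q$ at $n$. Choose realizations $\vec y^{\,\xi}$ of class $a$, for $\xi<\kappa_k$, with distinct values at $n$, and put $y_{s\cat\xi}=y^\xi_s$.

Apply Lemma \ref{lem:canon} to the function $u\mapsto v(y_u)(n)$, obtaining a $(k+1)$-box $A'$ and a set $S$. We must have $k\in S$, since otherwise $w_{\vec y^{\,\xi}}(n)$ would be the same for all $\xi$ in the last factor of $A'$. By (P2), choose $B'_{s\cat\xi}\in\B_{n+1}\cap\B_{k+1}$ with $y_{s\cat\xi}\in B'_{s\cat\xi}\subseteq B_s$. Shrink $A'$ so that all these sets lie in one $\mathcal E_j$. Let $R'_{u,u'}$ be the set where $v(y_u)$ and $v(y_{u'})$ agree, which is in $F$ because both points are in $a$.

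Condition (E1) is clear. Condition (E2) holds because each $\vec y^{\,\xi}$ realizes $q$, and (E3) holds because $k\in S$. Finally $\langle y_u:u\in A'\rangle$ realizes $q'$, which proves the claim.

Now suppose that $R=\omega\setminus D(q)$ is in $F$. By Lemma \ref{lem:union} there is an invariant Borel (good) separated set $P$ that includes $X_{q'}$ for every $q'$ extending $q$ at some $n\in R$. Let $X=X_q\setminus P$, and let $\Gamma$ be the set of pairs $(z,w_{\vec y})$ such that $z\in X$ lies in the class of the realization $\vec y$. This set is analytic (good), for the same reason as $X_q$. By the claim, Lemma \ref{lem:few} applies with $\nu=\kappa_k$, so $X$ is separated. By Lemma \ref{lem:union} so is $X_q\subseteq X\cup P$, a contradiction.
\end{proof}

\begin{teo}\label{thm:fusion}
Let $\langle q_k:k\in\omega\rangle$ be a sequence of large schemes such that $q_{k+1}$ extends $q_k$ at $n_k$. Then there are a box $A$ and a continuous $\Psi:A\to C$ such that, with $\Phi=f\circ\Psi$, for all $t,t'\in A$:
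\begin{enumerate}
\item if $t\mathrel{E_0}t'$, then $\Phi(t)\mathrel{E_F}\Phi(t')$;
\item $\Phi(t)(n_k)$ depends only on $t\res(k+1)$, and $\Phi(t)(n_k)\neq\Phi(t')(n_k)$ whenever $t(k)\neq t'(k)$.
\end{enumerate}
\end{teo}
\begin{proof}
Write $q_k=(A^k,\vec B^k,\vec R^k)$, and let $A=\{t:\forall k\ t\res k\in A^k\}$, which is a box. For $t\in A$ the sets $B^k_{t\res k}$ decrease, so by (P3) they have a common point $y$. Let $\Psi(t)=\pi(y)$. By (P1), $\Psi(t)\res k$ and $\Phi(t)\res k$ depend only on $t\res k$. So $\Psi$ is well defined and continuous. Item (2) follows from (E1) and (E3).

For (1), suppose that $t$ and $t'$ agree from $k$ on, and let $R=R^k_{t\res k,\,t'\res k}\in F$. By (E2), $R\subseteq R^j_{t\res j,\,t'\res j}$ for all $j\geq k$. Given $n\in R$, take $j>\max(n,k)$. Since $q_j$ is large, it has a realization $\vec y$. By (P1),
\[
\Phi(t)(n)=v(y_{t\res j})(n)=v(y_{t'\res j})(n)=\Phi(t')(n).
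\]
Thus $\Phi(t)$ and $\Phi(t')$ agree on $R$.
\end{proof}

It remains to choose the coordinates $n_k$. Below, the next scheme is always the least suitable one in a fixed well-ordering of the schemes. So the constructions can be carried out in $N$.

\begin{teo}\label{thm:hyper}
If $E$ is hypersmooth and not smooth, then $E_0\leq E$ by a continuous map.
\end{teo}
\begin{proof}
Let $\langle f_m:m\in\omega\rangle$ witness hypersmoothness, and fix a pairing bijection on $\omega$ with $\langle m,i\rangle\geq i$. Let $f(x)(\langle m,i\rangle)=f_m(x)(i)$. Then $f$ reduces $E$ to $E_F$, where $F$ is generated by the sets $R_k=\{\langle m,i\rangle:m\geq k\}$.

By Proposition \ref{prop:positive} we can build a sequence of large schemes with $n_k\in D(q_k)\cap R_k$. Take $\Psi$ and $\Phi$ from Theorem \ref{thm:fusion}. If $t$ and $t'$ differ infinitely often, then $\Phi(t)$ and $\Phi(t')$ differ somewhere in each $R_k$, so they are inequivalent. Hence $\Psi$ reduces $E_0\res A$ to $E$. Enumerating the factors of $A$ identifies $E_0\res A$ with $E_0$.
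\end{proof}

\begin{teo}\label{thm:ramsey}
If $\U$ is Ramsey and $E\leq E_\U$ is not smooth, then $E_\V\leq E$ for some $\V$ isomorphic to $\U$.
\end{teo}
\begin{proof}
Take $F=\U$. We define a tree of finite increasing sequences $r$ of integers, with a large scheme $q(r)$ at each node. Let $q(\emptyset)=q_0$. For $n\in D(q(r))$ above all entries of $r$, let $q(r\cat n)$ be a large extension of $q(r)$ at $n$.

By Proposition \ref{prop:positive}, each $D(q(r))$ is in $\U$. Let $D_n$ be the intersection of the finitely many $D(q(r))$ such that all entries of $r$ are at most $n$. By \eqref{eq:diag}, with the resulting set intersected with $D(q_0)$, the tree has a branch $\langle n_k:k\in\omega\rangle$ whose range is in $\U$. Let
\[
\V=\{R\subseteq\omega:\{n_k:k\in R\}\in\U\},
\]
which is isomorphic to $\U$.

Take $A$, $\Psi$ and $\Phi$ from Theorem \ref{thm:fusion}. By Lemma \ref{lem:canon} we can shrink $A$ and find $S_k\subseteq k+1$ such that $\Phi(t)(n_k)=\Phi(t')(n_k)$ iff $t\res S_k=t'\res S_k$. By Theorem \ref{thm:fusion}(2), $k\in S_k$. So for $t,t'\in A$,
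\[
\Psi(t)\mathrel E\Psi(t')\quad\text{iff}\quad\{k:t\res S_k=t'\res S_k\}\in\V.
\]
Changing only the $i$-th coordinate preserves the class, so $\{k:i\notin S_k\}\in\V$ for every $i$. By \eqref{eq:diag} there is $R\in\V$ with $S_k\cap R=\{k\}$ for all $k\in R$.

For $u\in C$, let $t_u(k)$ be the $u(k)$-th element of $A_k$ if $k\in R$, and $\min A_k$ otherwise. For $k\in R$ we have $t_u\res S_k=t_{u'}\res S_k$ iff $u(k)=u'(k)$. Hence $u\mapsto\Psi(t_u)$ reduces $E_\V$ to $E$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Item (1) is Corollary \ref{cor:image} and Theorem \ref{thm:pfilter}. Item (2) is Theorem \ref{thm:hyper}.

For (3), Theorem \ref{thm:ramsey} gives $\V_0$ isomorphic to $\U$ with $E_{\V_0}\leq E$. Suppose that $E\leq E_{\U'}$ with $\U'$ Ramsey. By Lemma \ref{lem:ultra}, $\V_0=\varphi(\U')$ for some $\varphi$. As $\V_0$ is nonprincipal, $\varphi$ is injective on a set in $\U'$, so $\U'$ is isomorphic to $\U$.

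Now let $\psi(n)=\max(n-1,0)$ and $\V=\psi(\V_0)$. Then $\V$ is isomorphic to $\U$, and $E_\V\leq E_{\V_0}\leq E$ by Lemma \ref{lem:ultra}. If $E\leq E_\V$, the same lemma gives $\varphi$ with $\varphi(\V)=\V_0$ and $\varphi(n)\leq n$. Then $\varphi\circ\psi$ maps $\V_0$ to itself and moves every positive integer, which is impossible. So $E_\V$ is strictly below $E$.
\end{proof}

A \emph{basis} is a family of non-smooth equivalence relations such that every non-smooth Borel equivalence relation lies above one of them. The Glimm--Effros dichotomy implies that $\{E_0\}$ is a basis.

\begin{cor}\label{cor:basis}
If there is a non-meager P-filter, then the Glimm--Effros dichotomy fails at $\kappa$. Under $\CH$, no basis can be indexed by a cardinal less than $2^{\aleph_1}$, and no basis consists of minimal non-smooth relations.
\end{cor}
\begin{proof}
The first statement is item (1). Under $\CH$, a basis has a member below $E_\U$ for each of $2^{\aleph_1}$ pairwise non-isomorphic Ramsey ultrafilters $\U$. By item (3), no member is below two of these relations, and no such member is minimal.
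\end{proof}

Finally we return to the two questions of the introduction.

\begin{cor}
Assume $2^{\aleph_0}<\aleph_\omega$.
\begin{enumerate}
\item If $\kappa$ witnesses I0, then the Glimm--Effros dichotomy fails for $\kappa$-Borel equivalence relations.
\item In the model $L(H^G)$, where every subset of $\pre{\omega}{\kappa}$ has the $\kappa$-perfect set property, there is a $\kappa$-Borel equivalence relation that is not reducible to equality on any $\mathcal P(\eta)$ and to which $E_0$ is not reducible, by any function whatsoever.
\end{enumerate}
\end{cor}
\begin{proof}
By \cite{JMPS} there is a non-meager P-filter $F$. For (1), $\kappa$ is the supremum of the critical sequence, which consists of measurable cardinals, so Corollary \ref{cor:basis} applies. For (2), the perfect set property is \cite[Theorem 4.7]{Dimonte}. The filter $F$ keeps its properties in $N$, since no bounded subsets of $\kappa$ are added. The reductions in question for $E_F$ do not exist in $N$, so they do not exist in $L(H^G)\subseteq N$.
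\end{proof}

\begin{thebibliography}{99}

\bibitem{CN} W.~W. Comfort and S.~Negrepontis, \emph{The Theory of Ultrafilters}, Springer, 1974.

\bibitem{Cramer} S.~Cramer, Inverse limit reflection and the structure of $L(V_{\lambda+1})$, \emph{J. Math. Log.} 15 (2015).

\bibitem{Dimonte} V.~Dimonte, A Solovay-like model for singular generalized descriptive set theory, arXiv preprint, June 2022.

\bibitem{DS} V.~Dimonte, Silver dichotomy for countable cofinalities (joint work with X.~Shi), lecture slides, August 2018.

\bibitem{DMR} V.~Dimonte and L.~Motto Ros, Generalized descriptive set theory at singular cardinals of countable cofinality, arXiv:2511.16188.

\bibitem{DPT} V.~Dimonte, A.~Poveda and S.~Thei, The Baire and perfect set properties at singular cardinals, arXiv:2408.05973.

\bibitem{ER} P.~Erd\H{o}s and R.~Rado, A combinatorial theorem, \emph{J. London Math. Soc.} 25 (1950), 249--255.

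\bibitem{Gitik} M.~Gitik, Prikry-type forcings, in \emph{Handbook of Set Theory}, Springer, 2010, 1351--1447.

\bibitem{HKL} L.~Harrington, A.~S. Kechris and A.~Louveau, A Glimm--Effros dichotomy for Borel equivalence relations, \emph{J. Amer. Math. Soc.} 3 (1990), 903--928.

\bibitem{JMPS} W.~Just, A.~R.~D. Mathias, K.~Prikry and P.~Simon, On the existence of large p-ideals, \emph{J. Symbolic Logic} 55 (1990), 457--465.

\bibitem{Kafkoulis} G.~Kafkoulis, The consistency strength of an infinitary Ramsey property, \emph{J. Symbolic Logic} 59 (1994), 1158--1195.

\bibitem{Kanovei} V.~Kanovei, An Ulm-type classification theorem for equivalence relations in Solovay model, \emph{J. Symbolic Logic} 62 (1997), 1333--1351.

\bibitem{Kechris} A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Kulikov} V.~Kulikov, Borel reductions and cub games in generalised descriptive set theory, \emph{J. Symbolic Logic} 78 (2013), 439--458.

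\bibitem{PT} A.~Poveda and S.~Thei, Combinatorics in higher Solovay models, arXiv:2509.18991.

\bibitem{Talagrand} M.~Talagrand, Compacts de fonctions mesurables et filtres non mesurables, \emph{Studia Math.} 67 (1980), 13--43.

\end{thebibliography}

\end{document}
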